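\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Sign}{\operatorname{Sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The $\bar\mu$--invariant and circle actions]
{The $\bar\mu$--invariant of Seifert fibered homology spheres and
circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Ruberman--Saveliev formula relating the
$\bar\mu$--invariant of a Seifert fibered homology sphere to its
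$\eta$--invariants. The circle action on a plumbing forces the index of
a Dirac operator to vanish, and neither side of the formula needs to be
computed.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Neumann \cite{N} and Siebenmann \cite{Sb} attached to each plumbed homology
sphere an integer $\bar\mu$ whose parity is the Rohlin invariant. Although
it is read off from a plumbing graph, for Seifert fibered homology spheres
it carries gauge theoretic information: it obstructs homology cobordisms
\cite{FuFu,Sav} and agrees up to sign with Manolescu's invariant $\beta$
\cite{Sto}. This note is about a spectral formula for $\bar\mu$ due to
Ruberman and Saveliev \cite{RS}.

The formula involves a metric, which we describe first. Let $Y =
\Sigma(a_1,\ldots,a_n)$ be oriented as a singularity link, and put $A =
a_1\cdots a_n$. We assume that $n \ge 3$ and all $a_i \ge 2$; otherwise $Y$
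is the round $S^3$ and every term of \eqref{E:main} below is zero. Let $K$
be the vector field of period $2\pi$ generating the circle action on $Y$,
and let $B = Y/S^1$. Up to a constant factor, which does not affect
$\eta$--invariants, the metrics realizing the Thurston geometry \cite{Scott}
of $Y$ have the form
\[
g_r\; =\; r^2\,\theta^2 + g_B,\qquad r > 0.
\]
Here $g_B$ is an orbifold metric on $B$ of constant curvature and area $\pi$,
and $\theta$ is an invariant $1$--form with $\theta(K) = 1$ and $d\theta =
\pm (2/A)\operatorname{vol}_B$. Denote by $\eta_{\Dir}(Y)$ and
$\eta_{\Sign}(Y)$ the $\eta$--invariants of the Dirac operator $D_Y$ and of
the odd signature operator.

\begin{theorem}\label{T:main}
If $Y$ is given the metric $g_r$ with $r^2 < A$ then
\begin{equation}\label{E:main}
\frac 1 2\,\eta_{\Dir} (Y) + \frac 1 8\,\eta_{\Sign} (Y)\; =\; -\bar\mu (Y).
\end{equation}
More precisely, there is a smallest $r_0$ for which $g_{r_0}$ admits non-zero
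harmonic spinors, it satisfies $r_0^2 \ge A$, and \eqref{E:main} holds if and
only if $r < r_0$.
\end{theorem}

This is \cite[Theorem 1.1]{RS} with the length of the fibers, which is left
implicit there, spelled out. That paper relies on the calculations of
Nicolaescu \cite{Nic1,Nic2}, whose normalization of the metric
\cite[Section 1.2]{Nic1} is $r = 1$. The range $r^2 < A$ contains this metric,
all metrics with shorter fibers, and the round metric on $\Sigma(2,3,5)$, for
which $r^2 = 15$. The second sentence of the theorem shows that we obtain
\eqref{E:main} for every $g_r$ for which it is true.

\begin{theorem}\label{T:dirac}
Let $r^2 < A$, and let $X$ be a plumbing bounded by $(Y,g_r)$, with a product
metric near the boundary. Give $X$ the $\spin^c$ structure whose determinant
bundle $L$ is dual to the integral Wu class, and give $L$ a connection which
is trivial near the boundary. Then the Atiyah--Patodi--Singer index of the
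Dirac operator $D^+_L(X)$ is zero.
\end{theorem}

Ruberman and Saveliev deduce Theorem \ref{T:dirac} from \eqref{E:main}. Their
proof of \eqref{E:main} starts from Nicolaescu's evaluation of the left side
and from formulas of Neumann, Raymond, Hirzebruch and Zagier for the right
side. It then matches the resulting Dedekind--Rademacher sums, separately for
odd and even $A$, with the help of reciprocity laws. We go in the opposite
direction and use none of these calculations. Theorem \ref{T:dirac} is proved
directly for one plumbing, by an integration by parts, and \eqref{E:main}
follows from the index theorem \cite{APS}. Apart from standard facts about
plumbings and Dirac operators, the only other input is B\"ar's eigenvalue
bound on the $2$--sphere \cite{Bar}.

The method is Witten's \cite{W}. He proved the vanishing theorem of Atiyah and
Hirzebruch \cite{AH} on closed manifolds by adding to the Dirac operator a
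large multiple of Clifford multiplication by the Killing field, one weight
space at a time. Vanishing theorems for $\spin^c$ structures whose determinant
has small weights at the fixed points go back to Hattori \cite{Hat}, and a
relative version of the Atiyah--Hirzebruch theorem was given by Ono
\cite{Ono}. The work closest to ours is that of Zhang \cite{Z}, who applied
Witten's deformation under the Atiyah--Patodi--Singer boundary condition to
$\Z/k$--manifolds, where the index need only be preserved modulo $k$. What we
add are two observations: for a Seifert fibered boundary, deforming in the
direction which Witten's argument requires preserves the index exactly, and
the Wu class has small enough weights. A related recent result of Kang, Park
and Taniguchi \cite[Theorem 1.7]{KPT} says that a spin filling of $Y$ over
which the circle action extends has signature $8\bar\mu(Y)$.

Section \ref{S:Y} treats the operator on the boundary and Section \ref{S:mu}
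the plumbing. The main estimate is in Section \ref{S:deform}. Section
\ref{S:proof} proves both theorems for $r^2 < A$, and Section \ref{S:length}
deals with longer fibers. We identify vectors with covectors and write $c$ for
Clifford multiplication, with $c(v)^2 = -|v|^2$. The norm $\|\cdot\|$ is the
$L^2$ norm.


\section{The Dirac operator on $Y$}\label{S:Y}
The flow of $K$ lifts to the spinor bundle, where its period divides $4\pi$.
Let $\Lie$ be the corresponding Lie derivative. A spinor $\psi$ has
\emph{weight} $k \in \frac 1 2\,\Z$ if $\Lie\psi = ik\psi$.

We recall a well known splitting of $D_Y$; see \cite{AB,MOY,Nic1}. In the
trivialization given by any local orthonormal frame,
\[
D_Y\; =\; \sum_j c(e_j)\Big(\p_{e_j} + \frac 1 2 \dv e_j\Big)
- \frac 1 4\; c\Big(\sum_j e^j \wedge de^j\Big).
\]
Take $e_3 = K/r$, and let $e_1$, $e_2$ be the horizontal lift of an orthonormal
frame on a local surface of orbits. This frame is invariant, so $\Lie = \p_K$.
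Moreover, $\dv e_3 = 0$, the forms $e^1\wedge de^1$ and $e^2\wedge de^2$
vanish, and $e^3\wedge de^3 = \pm(2r/A)\operatorname{vol}_Y$. Therefore, on
spinors of weight $k$,
\begin{equation}\label{E:split}
D_Y\; =\; \frac k r\;\sigma + T + \kappa\, r,\qquad
\sigma = i\,c(e_3),\qquad \kappa = \pm\frac 1 {2A},
\end{equation}
where $T$ is the sum of the terms with $j = 1,2$ in the first summation. The
operator $T$ is symmetric, independent of $r$, and anticommutes with the
self-adjoint involution $\sigma$. In particular,
\begin{equation}\label{E:pyth}
\|(s\sigma + T)\psi\|^2\; =\; s^2\,\|\psi\|^2 + \|T\psi\|^2
\quad\text{for all}\quad s \in \R.
\end{equation}

\begin{lemma}\label{L:zero}
If $\psi$ has weight zero then $\|T\psi\| \ge 2\,\|\psi\|$.
\end{lemma}

\begin{proof}
If there is a non-zero spinor of weight zero then the lifted flow has period
$2\pi$. The spin structure then descends to the complement of the cone points
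in $B$, spinors of weight zero descend to spinors on this surface, and $T$
becomes its Dirac operator. This spin structure extends to the underlying
sphere of $B$. Indeed, its pull back to a punctured disk transverse to a
singular fiber extends over the disk, whereas the non-bounding spin structure
on a circle stays non-bounding in every finite cover.

The singular fibers have codimension two, so logarithmic cutoff functions
approximate $\psi$ in $L^2_1$ by spinors of weight zero which vanish near
these fibers. For such a spinor, change $g_B$ outside of its support to a
smooth metric of area $\pi$ on $S^2$. The claim now follows from B\"ar's
theorem \cite{Bar}: for any metric on $S^2$, each Dirac eigenvalue $\lambda$
satisfies $\lambda^2 \ge 4\pi/\operatorname{area}(S^2)$.
\end{proof}

\begin{lemma}\label{L:gap}
Let $r^2 < A$. There is $\delta > 0$ such that
\[
\|(D_Y + it\,c(K))\,\psi\|\; \ge\; \delta\,\|\psi\|
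\]
whenever $\psi$ has weight $k$ and $t$ is a real number with $tk \ge 0$.
\end{lemma}

\begin{proof}
By \eqref{E:split}, the operator in question is $(k/r + tr)\,\sigma + T +
\kappa r$. If $k \ne 0$ then $|k/r + tr| \ge 1/(2r)$, and if $k = 0$ then Lemma
\ref{L:zero} applies. By \eqref{E:pyth}, we can take $\delta =
\min\{1/(2r),2\} - r/(2A)$, which is positive.
\end{proof}


\section{The $\bar\mu$--invariant}\label{S:mu}
Let $X$ be a plumbing of spheres along a tree, with $\p X = Y$. Its
intersection form is unimodular, so exactly one subset of the spheres adds up
to a characteristic class. This class $w$ is the integral Wu class, and
$\bar\mu(Y) = (\sign(X) - w\cdot w)/8$ for every such $X$; see \cite{N}. With
$L$ and the metric as in Theorem \ref{T:dirac}, but for any $r$, the index
theorem \cite{APS} gives
\begin{align*}
\ind D^+_L(X) &= \frac 1 8\; w\cdot w - \frac 1 {24}\int_X p_1
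- \frac 1 2\,\big(\eta_{\Dir}(Y) + \dim\ker D_Y\big), \\
\sign (X) &= \frac 1 3 \int_X p_1 - \eta_{\Sign}(Y).
\end{align*}
Eliminating the Pontryagin form, we get
\begin{equation}\label{E:aps}
\frac 1 2\,\eta_{\Dir}(Y) + \frac 1 8\,\eta_{\Sign}(Y) + \bar\mu(Y)\; =\;
-\ind D^+_L(X) - \frac 1 2 \dim\ker D_Y.
\end{equation}

From here until the end of Section \ref{S:deform}, $X$ will be the standard
star-shaped plumbing, whose arms consist of spheres with self-intersections
$-b_j \le -2$. The circle action on $Y$ extends to $X$, preserving every sphere
and fixing the central sphere $F$ pointwise \cite{OW}. We keep the name $K$ for
its generator. The $j$-th sphere of an arm is rotated with speed $m_j$, where
$m_0 = 0$, $m_1 = 1$ and $m_{j+1} = b_j m_j - m_{j-1}$. These numbers increase,
so the fixed points outside of $F$ are isolated. Thus the tangent space at a
fixed point is the sum of two planes, rotated with integer speeds $m \ge m'
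\ge 0$, where $m \ge 1$, and $m' = 0$ only on $F$.

Let $W$ be the union of the spheres making up $w$. These spheres are disjoint:
the congruence $w\cdot S \equiv S\cdot S \pmod 2$ says that each of them meets
an even number of the others, while a forest with at least one edge has a
vertex of valence one. Pull the normal bundle of $W$ back to an invariant
tubular neighborhood. Away from $W$, it is equivariantly trivialized by the
tautological section, so it extends trivially over the rest of $X$. This
realizes $L$ as an equivariant line bundle. At a fixed point $p$, the circle
acts on $L_p$ trivially if $p \notin W$, and as on the normal plane to $W$ if
$p \in W$.

The index does not depend on the metric and the connection in the interior of
$X$, so we take both to be invariant. The Lie derivative on sections of $L$ is
then $\nabla_K + ih$ for a real function $h$ vanishing near $\p X$. At a fixed
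point $p$, the integer $|h(p)|$ is the speed of rotation of $L_p$. Hence
\begin{equation}\label{E:wu}
|h| \le m\;\text{ at every fixed point, and $h$ is constant on $F$.}
\end{equation}


\section{The deformation}\label{S:deform}
Let $r^2 < A$. Attach the cylinder $[0,\infty)\times Y$ to $X$, extend all the
data as products, and call the result $X_+$. Let $D$ be the $\spin^c$ Dirac
operator on $X_+$. The flow of $K$ lifts to spinors as before, so we can speak
of their weights. The Lie derivative is given by Kosmann's formula \cite{Kos},
with an extra term coming from $L^{1/2}$:
\begin{equation}\label{E:lie}
\Lie\; =\; \nabla_K - \frac 1 4\,c(dK) + \frac i 2\,h.
\end{equation}
Following Witten \cite{W}, we consider the self-adjoint operators
\[
D_t\; =\; D + it\,c(K),\qquad t \in \R.
\]
They reverse chirality and preserve weights. Denote by $D^+_{t,k}: L^2_1 \to
L^2$ the restriction of $D_t$ to positive spinors of weight $k$, with values in
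negative spinors of weight $k$.

\begin{lemma}\label{L:fred}
If $tk \ge 0$ then $D^+_{t,k}$ is Fredholm and $\ind D^+_{t,k} = \ind
D^+_{0,k}$.
\end{lemma}

\begin{proof}
On the cylinder, $D^+_t$ is translation invariant, with tangential operator
$D_Y + it\,c(K)$. Lemma \ref{L:gap} therefore gives $\|D_t\psi\| \ge
\delta\,\|\psi\|$ for spinors of weight $k$ supported on the cylinder. Using an
invariant cutoff function and the elliptic estimate, we get
\[
\|\psi\|_{L^2_1}\; \le\; C\,\big(\|D_t\psi\| + \|\psi\|_{L^2(X')}\big)
\]
for all $\psi \in L^2_1$ of weight $k$, where $X' \subset X_+$ is compact. So
the self-adjoint operator $D_t$ has finite dimensional kernel and closed range
on spinors of weight $k$, and $D^+_{t,k}$ is Fredholm. Since $K$ is bounded,
$D^+_{t,k}$ is norm continuous in $t$. Its index is thus constant on the
interval $\{t : tk \ge 0\}$.
\end{proof}

\begin{lemma}\label{L:vanish}
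For every $k$ there is $t$ with $tk \ge 0$ such that $D_t$ is injective on
$L^2_1$ spinors of weight $k$.
\end{lemma}

\begin{proof}
If $k \ne 0$, let $\ep$ be the sign of $k$. If $k = 0$, choose $\ep = \pm 1$ so
that $\ep h \le 0$ on $F$. Since $m' > 0$ away from $F$, it follows from
\eqref{E:wu} that
\begin{equation}\label{E:pos}
m + m' + 2|k| - \ep h\; \ge\; 1\quad\text{at every fixed point.}
\end{equation}
Put $t = \ep\tau$ with $\tau > 0$. The Lichnerowicz formula reads $D^2 =
\nabla^*\nabla + R$, where $R$ is a bounded endomorphism. Together with the
identity $D\,c(K) + c(K)\,D = c(dK) - 2\nabla_K$ and with \eqref{E:lie}, it
shows that, on spinors of weight $k$,
\begin{equation}\label{E:square}
D_t^2\; =\; \nabla^*\nabla + \tau^2|K|^2 +
\tau\Big(2|k| - \ep h + \frac{i\ep}2\,c(dK)\Big) + R.
\end{equation}
To bound the first term from below, let $V$ be a compactly supported vector
field. Expanding $\|\nabla\psi + \tau\,V\otimes\psi\|^2 \ge 0$ and integrating
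the cross term by parts, we obtain
\begin{equation}\label{E:parts}
\|\nabla\psi\|^2\; \ge\; \int_{X_+}\big(\tau\dv V - \tau^2|V|^2\big)\,|\psi|^2.
\end{equation}

We now choose $V$. At a fixed point, $\nabla K$ acts on two orthogonal planes
as $m$, respectively $m'$, times a quarter turn. In particular, the operator
norm $|c(dK)|$ is at most $2(m + m')$ there. Let $J$ be the inverse quarter
turn on each plane with non-zero speed, and zero on $TF$. Extend $J$ from the
fixed point set to a compactly supported endomorphism of $TX_+$ of operator
norm at most one, and put $V = a\,JK$ with $0 < a < 1$. Then $|V| \le a\,|K|$
everywhere, and
\[
\dv V\; =\; a\operatorname{tr}(J\,\nabla K)\; =\; 2a\,(m + m')
\]
at the fixed points. Combining \eqref{E:square} and \eqref{E:parts}, we get
\begin{equation}\label{E:est}
\|D_t\psi\|^2\; \ge\; \int_{X_+}
\big((1 - a^2)\,\tau^2|K|^2 + \tau\,\Phi - |R|\big)\,|\psi|^2,
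\end{equation}
where
\[
\Phi\; =\; \dv V - \frac 1 2\,|c(dK)| + 2|k| - \ep h
\]
is a bounded continuous function independent of $\tau$. At the fixed points,
$\Phi \ge (2a - 1)(m + m') + 2|k| - \ep h$. By \eqref{E:pos}, we can fix $a$ so
close to $1$ that $\Phi \ge 1/2$ on a neighborhood of the fixed point set.
Outside of this neighborhood, $|K|$ is bounded away from zero, because $|K| =
r$ on the cylinder. Thus, for large $\tau$, the coefficient of $|\psi|^2$ in
\eqref{E:est} is positive everywhere.
\end{proof}


\section{Proof of Theorems \ref{T:main} and \ref{T:dirac}}\label{S:proof}
Let $r^2 < A$. Lemma \ref{L:gap} with $t = 0$ shows that $\ker D_Y = 0$. For
the star-shaped plumbing $X$, the index of $D^+_L(X)$ therefore equals the
$L^2$ index of $D^+$ on $X_+$; see \cite[Section 3]{APS}. The $L^2$ kernel of
$D$ is finite dimensional and splits by weights, so that
\[
\ind D^+_L(X)\; =\; \sum_k\; \ind D^+_{0,k}.
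\]
Each summand is zero by Lemmas \ref{L:fred} and \ref{L:vanish}. Now
\eqref{E:aps} becomes \eqref{E:main}. Applying \eqref{E:aps} once more, to an
arbitrary plumbing bounded by $Y$, gives Theorem \ref{T:dirac}.


\section{The length of the fibers}\label{S:length}
It remains to prove the second sentence of Theorem \ref{T:main}. The phenomenon
behind it was found by Hitchin \cite{Hit} for the Berger spheres.

On spinors of weight $k$, the operator $T$ differs from $D_Y$ by a bounded
operator and hence has discrete spectrum. The involution $\sigma$ exchanges its
eigenspaces with eigenvalues $\lambda$ and $-\lambda$. By \eqref{E:split}, the
eigenvalues of $D_Y/r$ are therefore functions of $r$ of the form
\[
\kappa\; \pm\; \sqrt{k^2/r^4 + \lambda^2/r^2},
\]
and both signs occur when $\lambda \ne 0$. Lemma \ref{L:zero} rules out $k =
\lambda = 0$, so each square root decreases strictly from $\infty$ to $0$ as
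$r$ grows. It follows that some eigenvalues cross zero, that only finitely many
do so on a bounded interval of values of $r$, and that all of them cross in the
same direction. Let $r_0$ be the first crossing. By Lemma \ref{L:gap}, $r_0^2
\ge A$.

According to \eqref{E:aps}, the left side of \eqref{E:main} is constant between
crossings, so \eqref{E:main} holds for all $r < r_0$. At a crossing it jumps as
$\frac 1 2\,\eta_{\Dir}(Y)$ does: by one half for each eigenvalue arriving at
zero, and by one half again as that eigenvalue leaves. All of these jumps have
the same sign, so \eqref{E:main} fails for every $r \ge r_0$. This finishes the
proof of Theorem \ref{T:main}.

\begin{remark}
The length of the fibers does need to be specified in \eqref{E:main}, because
the metric modeled on the unit tangent bundle of the hyperbolic plane of
curvature $-1$ may have $r > r_0$. For $\Sigma(3,5,7)$, that metric has $r^2 =
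17A$. The canonical bundle of $B$ is $N^{34}$, where $N$ is the orbifold line
bundle of degree $1/A$. On one of the eigenbundles of $\sigma$, the kernel of
$T$ in weight $k$ is $H^0(B;N^{17 + k})$, for a suitable direction of $K$;
compare \cite{MOY}. The coordinate functions of degrees $15$ and $21$ on the
singularity show that this kernel is non-zero for $k = -2$ and $k = 4$.
Whatever the sign of $\kappa$, one of these gives a harmonic spinor at $r^2 =
2A\,|k|$ by \eqref{E:split}. Thus $r_0^2 \le 8A$.
\end{remark}


\end{document}
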